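\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}

\title[Orbi-conifold flops deform to Atiyah flops]
{Orbi-conifold flops deform to Atiyah flops:\\
a short proof of the invariance of Ruan cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Li, Zhang and Zhao proved that Ruan cohomology is invariant under
the symplectic flops attached to the singularities
$\{xy-z^{2r}+t^2=0\}/\mu_r(a,-a,1,0)$. We give a short proof. Replacing
$z^r$ by $z^r-s$ moves the flopping curve off the orbifold points and
turns the flop into a single Atiyah flop. No orbifold moduli space has
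to be analysed, and no twisted product has to be computed. We also give
a short proof of their criterion for the existence of a symplectic small
resolution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Li and Ruan \cite{LR} proved that flops of smooth threefolds preserve
quantum cohomology. Ruan conjectured that $K$-equivalent spaces also
have the same \emph{Ruan cohomology}, in which the cup product is
corrected by the exceptional curves only (see \cite{HZ}). Chen, Li,
Zhang and Zhao \cite{CLZZ} proved this for the orbifold flops attached to
\[
W_r=\{xy-z^{2r}+t^2=0\}/\mu_r(a,-a,1,0),\qquad \gcd(a,r)=1 .
\]
They also extended to $W_r$ the criterion of Smith, Thomas and Yau
\cite{STY} for the existence of a symplectic small resolution. Chen, Li
and Zhao \cite{CLZ} then treated the whole quantum ring, using the
theorem of \cite{CLZZ} as an input. We know of no proof of that theorem
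other than the original one.

For $r\ge2$ the flopping curve passes through two orbifold points, and
the proof in \cite[\S6]{CLZZ} works on this orbifold curve. It
\begin{enumerate}
\item removes twisted insertions by computing ages and virtual dimensions;
\item excludes orbifold nodes and lifts stable maps to the $\mu_r$-cover;
\item compares virtual neighbourhoods on the cover and on the quotient;
\item applies the Bryan--Katz--Leung formula \cite{BKL} for
$(0,-2)$-curves;
\item computes the twisted products with the Chen--Hu model \cite{CH};
\item computes the change of the cup product by deforming the cover.
\end{enumerate}

\subsection*{What is new}
The results are those of \cite{CLZZ}; the proofs are new. The deformation
\[
xy+t^2=(z^r-s)^2
\]
is $\mu_r$-equivariant, and for $s\neq0$ the group permutes its $r$
nodes \emph{freely}. So the quotient has one ordinary node, away from
the orbifold points. This observation replaces steps (1)--(5) and
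reduces (6) to the Atiyah flop. The only curve count left is the
Aspinwall--Morrison number $1/m^3$, whose short proof we include. We
use no lemma of \cite{CLZZ} and no flop-invariance theorem. Odd
cohomology, partial flops, and arbitrary orbifold singularities away
from the flopping curves are covered with no extra work.

Splitting a flopping curve in a smooth threefold into $(-1,-1)$-curves
is a classical idea \cite{F,LR,BKL}, and step (6) uses it on the cover.
Our contribution is to do it on the orbifold itself, where it separates
the flop from all the twisted sectors.

The main theorem is proved in \S\S\ref{s:def}--\ref{s:proof}. The
existence criterion, which that proof does not need, is treated in
\S\ref{s:exist}.

\section{Setting and statement}\label{s:set}

\subsection*{Local models}
Write points of $\C^4$ as $(A,z)$ with
$A=\left(\begin{smallmatrix}t&x\\ y&-t\end{smallmatrix}\right)$. For a
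complex function $u$ on $\C^4$ put
\[
V(u)=\{(A,z): xy+t^2=u^2\},\qquad
V^\pm(u)=\{(A,z,\ell)\in\C^4\times\PP^1: A|_\ell=\pm u\}.
\]
The projection $V^\pm(u)\to V(u)$ has fibre $\PP^1$ where $A=0$.
Elsewhere it is an isomorphism, with inverse $\ell=\ker(A\mp u)$. If $u$
depends only on $z$, then $V^\pm(u)$ is cut out transversally, because
$A\mapsto A|_\ell$ maps the traceless matrices onto $\Hom(\ell,\C^2)$.

Let $\zeta\in\mu_r$ act by $(A,z,\ell)\mapsto(gAg^{-1},\zeta z,g\ell)$,
where $g=\operatorname{diag}(\zeta^a,1)$. Then $W_r=V(z^r)/\mu_r$, and
its two small resolutions are the orbifolds
$W_r^\pm=V^\pm(z^r)/\mu_r$. (They are $W^s_r$ and $W^{sf}_r$ of
\cite{CLZZ}, with $\ell=[p:\pm q]$.) The scaling
\begin{equation}\label{e:scale}
(A,z,\ell)\mapsto(c^rA,cz,\ell),\qquad 0\le c\le1,
\end{equation}
retracts $W_r^\pm$ onto its exceptional curve $\Gamma=\PP^1/\mu_r$. Let
$\eta$ be the pullback under $\ell$ of the Fubini--Study form of area
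$1$. Then $\int_\Gamma\eta=1/r$.

The case $r=1$ is the \emph{Atiyah flop}. In terms of the matrix $T=A-z$,
\[
W_1^+=\{(T,\ell):T\ell=0\},\qquad
W_1^-=\{(T,\ell'):\operatorname{im}T\subset\ell'\}.
\]
Each is the total space of $\OO(-1)^{\oplus2}$ over $\PP^1$. Blowing up
either zero section gives the line bundle
$\Hom(\C^2/\ell,\ell')=\OO(-1,-1)$ over $\PP^1\times\PP^1$.

\subsection*{Global setting}
Let $(Z,\omega_Z)$ be a compact \emph{symplectic orbi-conifold}. This
means that $Z$ is a symplectic $6$-orbifold away from a finite set
$P=\{p_1,\dots,p_\kappa\}$, and near $p_i$ it is $W_{r_i}$ with the form
induced from $\C^4$. A \emph{small resolution} $\pi:X\to Z$ is a choice
of $W_{r_i}^+$ or $W_{r_i}^-$ at each $p_i$. Its exceptional curves are
denoted $\Gamma_i$. A \emph{flop} changes the choice at some of the $p_i$.

Fix an almost complex structure $J$ on $Z\setminus P$ that is tamed by
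$\omega_Z$ and standard near $P$. It lifts to every small resolution. We
call a resolution \emph{symplectic} if it carries a symplectic form
taming $J$. The forms $\sigma+N\pi^*\omega_Z$, $N\gg0$, which
\cite[\S5.2]{CLZZ} puts on a resolution and on its flop are of this
kind. We reconstruct them in \S\ref{s:exist}.

Let $H^*_{CR}(X)$ be the Chen--Ruan cohomology over $\C$. Write
$\langle\alpha,\beta,\gamma\rangle_0$ for the degree-zero three-point
invariant, so that the Poincar\'e pairing is
$(\alpha,\beta)=\langle\alpha,\beta,1\rangle_0$. Let
$\langle\alpha,\beta,\gamma\rangle_{i,d}$ be the contribution of the
degree-$d$ stable maps to $\Gamma_i$ to the genus-zero orbifold
Gromov--Witten invariant of $X$. The \emph{Ruan cohomology}
$RH^*_{CR}(X)$ is $H^*_{CR}(X)$ with the product defined by
$(\alpha\star\beta,\gamma)=\Psi_X(\alpha,\beta,\gamma)$, where
\[
\Psi_X(\alpha,\beta,\gamma)=\langle\alpha,\beta,\gamma\rangle_0
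+\sum_{i=1}^\kappa\sum_{d\ge1}
\langle\alpha,\beta,\gamma\rangle_{i,d}\,q_i^d .
\]
A stable map of class $d[\Gamma_i]$ has zero $\pi^*\omega_Z$-area, so it
lies in some $\Gamma_j$. Thus $\Psi_X$ counts every such map exactly
once, and setting $q_i=q^{[\Gamma_i]}$ gives the three-point function of
\cite{CLZZ}.

For a curve $C$, let $\alpha\cdot C$ be the integral over $C$ of the
component of $\alpha$ in the untwisted $H^2$. Put
\[
[\alpha,\beta,\gamma]_C=(\alpha\cdot C)(\beta\cdot C)(\gamma\cdot C).
\]

\begin{theorem}\label{t:main}
Let $X$ and $Y$ be symplectic small resolutions of $Z$, with exceptional
curves $\Gamma_i$, $\Gamma_i'$ and variables $q_i$, $q_i'$. Put
$\varepsilon_i=-1$ if they differ at $p_i$, and $\varepsilon_i=1$
otherwise.
\begin{enumerate}
\item[(a)] $\Psi_X$ is the rational function
\[
\Psi_X(\alpha,\beta,\gamma)=\langle\alpha,\beta,\gamma\rangle_0
+\sum_i r_i^3\,[\alpha,\beta,\gamma]_{\Gamma_i}\,
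\frac{q_i^{r_i}}{1-q_i^{r_i}} .
\]
\item[(b)] There is a graded isomorphism
$\phi:H^*_{CR}(X)\to H^*_{CR}(Y)$, preserving the unit and the pairing,
such that $\phi\alpha\cdot\Gamma_i'=\varepsilon_i\,\alpha\cdot\Gamma_i$ and
\[
\Psi_Y(\phi\alpha,\phi\beta,\phi\gamma)=\Psi_X(\alpha,\beta,\gamma)
\qquad\text{under } q_i'=q_i^{\varepsilon_i}.
\]
\end{enumerate}
Hence $RH^*_{CR}(X)\cong RH^*_{CR}(Y)$.
\end{theorem}

This is the main theorem of \cite[\S1.2, \S7]{CLZZ}. As there, the Ruan
ring is taken with respect to the contraction to $Z$, and a sequence of
flops is handled by applying the theorem at each step. The identity may
be specialized anywhere off its poles. For instance, $q_i^{r_i}=-1$
gives an isomorphism of $\C$-algebras.

\subsection*{What we use from Gromov--Witten theory}
\begin{enumerate}
\item[(G1)] \emph{Deformation invariance} \cite{CR2}. Let $J_s$ be a
path of almost complex structures on a compact orbifold, all tamed by
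one symplectic form. Then the invariants do not depend on $s$. The proof
is a cobordism argument, so the same holds for the contribution of any
open and closed part of the space of pairs $(s,f)$, with $f$ a
$J_s$-stable map.

\item[(G2)] \emph{The definition of the degree-zero invariants}
\cite{CR1}. For untwisted classes,
$\langle\alpha,\beta,\gamma\rangle_0=\int_X\alpha\beta\gamma$. If some
class is twisted, the invariant is an integral over multisectors lying
over the \emph{orbifold locus}, the set of points with nontrivial
isotropy. It depends only on an almost complex neighbourhood of that
locus and on the restrictions of the classes to it.

\item[(G3)] \emph{The Aspinwall--Morrison formula} \cite{AM,M}. Suppose
that near a curve $C$ the target is the complex manifold
$\OO(-1)^{\oplus2}$, with $C$ as its zero section. Then for every
$m\ge1$ the degree-$m$ stable maps to $C$ contribute
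$[\alpha,\beta,\gamma]_C$ to the three-point invariant. A proof is in
the appendix.
\end{enumerate}

\section{The deformation}\label{s:def}

\begin{lemma}\label{l:def}
Let $X,Y$ be small resolutions of $Z$. For small $s\ge0$ there are
smooth families of almost complex orbifolds $(X_s,J_s)$ and $(Y_s,J_s)$,
starting at $(X,J)$ and $(Y,J)$, and smooth trivializations
$X_s\cong X$ and $Y_s\cong Y$. For $s>0$ they have these properties.
\begin{enumerate}
\item[(i)] There are disjoint curves $C_i\subset X_s$ as in
\textup{(G3)}, away from the orbifold locus, with
$[C_i]=r_i[\Gamma_i]$. Likewise there are $C_i'\subset Y_s$ with
$[C_i']=r_i[\Gamma_i']$.
\item[(ii)] $Y_s$ is obtained from $X_s$ by Atiyah flops of those $C_i$
with $\varepsilon_i=-1$, and $C_i'$ corresponds to $C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near one $p_i$ and drop the index. Choose balls
$B'\Subset B\subset\C^4$ about $0$ such that $J$ is standard over $B$.
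Choose a radial cutoff $\chi:B\to[0,1]$ with compact support, equal to
$1$ near $\overline{B'}$. The function
\[
u_s=z^r-s\chi
\]
is $\mu_r$-invariant. Over $B$, replace $V^\pm(z^r)/\mu_r$ by
$V^\pm(u_s)/\mu_r$. Nothing changes near $\partial B$, so this defines
$X_s$ and $Y_s$.

\emph{Trivialization.} The perturbation is $C^1$-small and compactly
supported, so $V^\pm(u_s)$ is still cut out transversally. Hence the
$X_s$ are the fibres of a proper submersion onto an interval. Lift
$\partial_s$ to a $\mu_r$-invariant vector field, equal to $\partial_s$
outside a compact subset of $B\times\PP^1$. Its flow gives orbifold
diffeomorphisms $X\cong X_s$. The same applies to $Y$.

\emph{Almost complex structures.} The manifold $V(u_s)\cap\{A\ne0\}$ is
complex inside $B'$, and is $C^1$-close to $V(u_0)$ outside $B'$. So the
Euclidean symplectic form is nondegenerate on it. Polar decomposition of
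this form with respect to the Euclidean metric gives an invariant almost
complex structure $J_s$, smooth in $s$. It is the standard structure
wherever $\chi$ is locally constant. Therefore it extends by $J$ outside
$B$, and it lifts to both $V^+(u_s)$ and $V^-(u_s)$.

\emph{Exceptional curves.} The exceptional fibres lie over the points
with $A=0$ and $u_s=0$. These satisfy $|z|^r\le s$, so for small $s$
they lie in $B'$ and are given by
\[
A=0,\qquad z^r=s .
\]
For $s>0$ they are $r$ points, permuted freely by $\mu_r$. Near each of
them $z^r-s$ can replace $z$ as a holomorphic coordinate, which turns
$V^\pm(u_s)$ into the Atiyah models $W_1^\pm$. So the quotient has a
single exceptional curve $C$, with trivial isotropy, and changing the
sign is its Atiyah flop.

Finally, the part of $X$ over $B$ retracts onto $\Gamma$ by
\eqref{e:scale}, so $[C]$ is a multiple of $[\Gamma]$. The closed form
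$\eta$ is defined on the whole family over $B$. Since $\int_C\eta=1$ and
$\int_\Gamma\eta=1/r$, we get $[C]=r[\Gamma]$.
\end{proof}

For $r\ge 2$, the two orbifold points that lay on $\Gamma$ have moved to
$x=y=z=0$, $t=\pm s$.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Identify $X_s$ with $X$ and $Y_s$ with $Y$. Taming is an open condition,
so the given symplectic forms tame $J_s$ for small $s$, and (G1) applies.

\subsection*{Part (a)}
Let $U_s\subset X_s$ be the part over the ball $B'$ at $p_i$. The
invariant polynomials on $\C^4$ separate $\mu_{r_i}$-orbits. They are
holomorphic on $U_s$, so they are constant on any compact connected
curve in $U_s$. Hence a nonconstant stable map has image in $U_s$ if and
only if it has image in the exceptional curve, which is $\Gamma_i$ for
$s=0$ and $C_i$ for $s>0$.

The first condition is open in $(s,f)$ and the second is closed. On the
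set they define, $\int f^*\eta$ is locally constant. By (G1),
$\langle\alpha,\beta,\gamma\rangle_{i,d}$ is therefore the contribution
of the stable maps to $C_i$ of degree $d/r_i$.

Orbifold stable maps are representable and $C_i$ has trivial isotropy,
so these are ordinary stable maps. Their contribution is zero if
$r_i\nmid d$ or if an insertion is twisted. Otherwise, by (G3), it is
$[\alpha,\beta,\gamma]_{C_i}=r_i^3[\alpha,\beta,\gamma]_{\Gamma_i}$.
Summing over $d$ proves (a).

\begin{remark}
For the version with $q_i=q^{[\Gamma_i]}$, the invariance of the total
invariants in (G1) is enough. The Euclidean form on $V(u_s)$ glues with
$\omega_Z$ to a closed form on $X_s$ that vanishes on the $C_j$ and
tames $J_s$ elsewhere. So every $J_s$-stable map of class $d[\Gamma_i]$
lies in some $C_j$.
\end{remark}

\subsection*{Part (b)}
By (G1) we may replace $X,Y$ by $X_s,Y_s$ for a small $s>0$. What
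remains is the classical calculation for an Atiyah flop (compare
\cite{LR,LLW}), which we give in full. Let
$I=\{i:\varepsilon_i=-1\}$ and
\[
M=X\setminus\bigcup_{i\in I}C_i=Y\setminus\bigcup_{i\in I}C_i' .
\]
Let $b:\widehat X\to X$ and $b':\widehat X\to Y$ be the common blow-up,
with exceptional divisors $E_i=C_i\times C_i'$ for $i\in I$. Let
$h,h'\in H^2(E_i)$ be the pullbacks of the point classes of $C_i$ and
$C_i'$. Then $[E_i]|_{E_i}=-h-h'$.

The map $b'^*$ is injective because $b'$ has degree one. The space $Y$
is obtained from $\widehat X$ by collapsing each $E_i$ to $C_i'$. By
Mayer--Vietoris, the image of $b'^*$ therefore consists of the classes
whose restriction to each $E_i$ is pulled back from $C_i'$.

If $\alpha\in H^*(X)$ has positive degree, then
$b^*\alpha+\sum_{i\in I}(\alpha\cdot C_i)[E_i]$ restricts to
$-(\alpha\cdot C_i)h'$ on $E_i$. So we can define
$\phi:H^*(X)\to H^*(Y)$ by
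\begin{equation}\label{e:phi}
b'^*\phi\alpha=b^*\alpha+\sum_{i\in I}(\alpha\cdot C_i)[E_i].
\end{equation}
It satisfies
\begin{equation}\label{e:props}
\phi1=1,\qquad \phi\alpha|_M=\alpha|_M,\qquad
\phi\alpha\cdot C_i'=\varepsilon_i\,\alpha\cdot C_i .
\end{equation}
Exchanging $X$ and $Y$ gives its inverse. Both orbifold loci lie in $M$,
so $X$ and $Y$ have the same twisted sectors with the same ages. Let
$\phi$ be the identity on these.

We claim that
\begin{equation}\label{e:defect}
\langle\phi\alpha,\phi\beta,\phi\gamma\rangle_0
-\langle\alpha,\beta,\gamma\rangle_0
=-\sum_{i\in I}[\alpha,\beta,\gamma]_{C_i}.
\end{equation}
If one class is twisted, both sides vanish, by (G2) and \eqref{e:props}.
Otherwise work on $\widehat X$, writing $\alpha$ for $b^*\alpha$ and
$\alpha'$ for $b'^*\phi\alpha$. We have
\[
\alpha'\beta'\gamma'-\alpha\beta\gamma
=(\alpha'-\alpha)\beta\gamma+\alpha'(\beta'-\beta)\gamma
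+\alpha'\beta'(\gamma'-\gamma).
\]
By \eqref{e:phi}, the integral of each term on the right is a sum of
integrals over the $E_i$. The first and third terms give zero, because
$\beta\gamma|_{E_i}$ and $\alpha'\beta'|_{E_i}$ are pulled back from
curves. The second gives
$\sum_{i\in I}(\phi\alpha\cdot C_i')(\beta\cdot C_i)(\gamma\cdot C_i)$.
This proves \eqref{e:defect}. Taking $\gamma=1$ shows that $\phi$
preserves the pairing.

Now compute
$\Psi_Y(\phi\alpha,\phi\beta,\phi\gamma)-\Psi_X(\alpha,\beta,\gamma)$
from (a), \eqref{e:props} and \eqref{e:defect}. An index $i\notin I$
contributes nothing. With $Q=q_i^{r_i}$, an index $i\in I$ contributes
\[
-[\alpha,\beta,\gamma]_{C_i}
\left(1+\frac{Q^{-1}}{1-Q^{-1}}+\frac{Q}{1-Q}\right)=0 .
\]
Thus $\phi$ preserves both the pairing and the three-point function, so
it is a ring isomorphism. \qed

\section{Existence of symplectic resolutions}\label{s:exist}

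We recall the smoothing of $Z$ from \cite{CLZZ}. Define
$\xi,\nu\in\R^4$ by
\[
\xi+\sqrt{-1}\,\nu=
\Bigl(\frac{x+y}2,\ \frac{x-y}{2\sqrt{-1}},\ \sqrt{-1}\,z^r,\ t\Bigr).
\]
Then $V(z^r)=\{|\xi|=|\nu|,\ \xi\cdot\nu=0\}$. Put
\[
\widetilde D=\{(A,z):|\xi|=1,\ \xi\cdot\nu=0,\ |\nu|\le1\},\qquad
D=\widetilde D/\mu_r .
\]
The spaces $D$ and $W_r\cap\{|\nu|\le1\}$ have the same boundary
$\Sigma$. Rescale by \eqref{e:scale} so that the latter space lies in
the chart at $p_i$, and replace it by $D$. Doing this at every $p_i$
gives the \emph{smoothing} $S$.

For $r=1$, $D$ is the disc bundle of $T^*S^3$, with Thom class
$\Theta\in H^3(D,\Sigma;\R)$. For general $r$, pull this class back by
$z\mapsto z^r$ and descend it to $D$. Extension by zero gives classes
$\Theta_i\in H^3(S;\R)$.

\begin{theorem}\label{t:exist}
The following are equivalent.
\begin{enumerate}
\item Some small resolution of $Z$ has a symplectic form taming $J$.
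\item Some small resolution has a symplectic form with nonzero area on
every $\Gamma_i$.
\item $\sum_i\lambda_i\Theta_i=0$ in $H^3(S;\R)$ for some real
$\lambda_i$, all nonzero.
\end{enumerate}
If a small resolution is symplectic, then so is its flop at all the $p_i$.
\end{theorem}

This is \cite[Theorem 1.1]{CLZZ} together with its corollary. The area
condition in (2) is implicit there, since their $\lambda_i$ are these
areas. In \cite{STY} the exceptional curves are explicitly required to
be symplectic.

\begin{proof}
We use real coefficients, so the cohomology of a finite quotient is the
invariant part of the cohomology of the cover. Let $X$ be any small
resolution, and let $N_i\subset X$ be the part over $\{|\nu|\le1\}$ at
$p_i$. Then $X=K\cup\bigcup N_i$ and $S=K\cup\bigcup D_i$ for the same
$K$, glued along the $\Sigma_i$. We need three local facts.

First, $H^2(N)=\R\eta$, by \eqref{e:scale}.

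Second, $H^2(D)=0$. Indeed, the homotopy $(\xi,\nu)\mapsto(\xi,c\nu)$,
$0\le c\le1$, preserves each closed quadrant and half-axis of the
$z^r$-plane. So it lifts to $\widetilde D$, sector by sector in the
$z$-plane. It retracts $\widetilde D$ onto $\{\nu=0\}$. This set is a
union of $2r$ three-balls along their common boundary, and has $H^2=0$.

Third, the coboundary $\delta:H^2(\Sigma)\to H^3(D,\Sigma)$ sends $\eta$
to a nonzero multiple of $\Theta$. Both classes are pulled back by
$z\mapsto z^r$, so it suffices to check this for $r=1$. There
$\eta|_\Sigma\ne0$, since $\Sigma$ is an $S^3$-bundle over $\PP^1$. Also
$\delta$ is injective, since $H^2(D)=0$, and $H^3(D,\Sigma)=\R\Theta$.

By the last two facts and Mayer--Vietoris for $S$, condition (3) holds
exactly when some class $(\lambda_i\eta)_i\in\bigoplus H^2(\Sigma_i)$
with all $\lambda_i\neq0$ extends over $K$. By the first fact and
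Mayer--Vietoris for $X$, this happens exactly when
\begin{equation}\label{e:sigma}
\text{there is }\sigma\in H^2(X)\text{ with }
\sigma\cdot\Gamma_i\ne0\text{ for all }i .
\end{equation}
Hence $(1)\Rightarrow(2)\Rightarrow(3)$.

Conversely, assume \eqref{e:sigma}. The construction of $\phi$ in
\eqref{e:phi} needs no symplectic form on $X$ or $Y$. So we may flop the
curves with $\sigma\cdot\Gamma_i<0$, replace $\sigma$ by $\phi\sigma$,
and assume that all $\sigma\cdot\Gamma_i>0$. Represent $\sigma$ by a
closed form equal to $\lambda_i\eta$ near $\Gamma_i$, with
$\lambda_i>0$. On a fixed neighbourhood of the $\Gamma_i$, the form
$\sigma+R\,\pi^*\omega_Z$ is induced by a K\"ahler form on
$\C^4\times\PP^1$, for every $R>0$. On the compact complement it tames
$J$ once $R$ is large. This proves (1).

Finally, let $\omega$ tame $J$ on $X$, and let $Y$ be the flop at all
the $p_i$. Then $-\phi[\omega]$ is positive on every $\Gamma_i'$, and
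the same construction applies to $Y$.
\end{proof}

\appendix
\section{The multiple cover formula}

For completeness we prove (G3), using the linearization of Faber and
Pandharipande \cite{FP}. The three-pointed virtual class has real
dimension $6$ and the evaluation maps land in $C$. So only classes of
degree $2$ contribute. By the divisor equation the contribution is
$m^3n_m[\alpha,\beta,\gamma]_C$, where
\[
n_m=\int_{\overline{\mathcal M}_{0,0}(\PP^1,m)}
e\bigl(H^1(f^*\OO(-1))^{\oplus2}\bigr).
\]
We compute $n_m$ by localization on this smooth stack. Let $\C^*$ act on
$\PP^1$ with tangent weights $1,-1$ at $0,\infty$. Give the two copies
of $\OO(-1)$ the fibre weights $(0,1)$ and $(-1,0)$ at these points.

Suppose that a fixed map $f$ has reducible domain. Then some connected
component of $f^{-1}\{0,\infty\}$ meets $k\ge2$ noncontracted
components. The normalization sequence embeds $k-1$ copies of the
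corresponding fibre of $\OO(-1)$ in $H^1(f^*\OO(-1))$. For one of the
two summands this is a trivial subbundle of weight zero, so that fixed
locus contributes nothing.

Only the map $w\mapsto w^m$ remains, and it has $m$ automorphisms. The
obstruction weights there are $\pm j/m$ for $1\le j\le m-1$. The tangent
weights are $\pm j/m$ for $2\le j\le m$. Therefore
\[
n_m=\frac1m\cdot\frac{((m-1)!)^2}{(m!)^2}=\frac1{m^3}.
\]

\end{document}
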